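\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{\sc The Cost of Ironing\\ under Informational Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how much surplus ex post incentive compatibility can cost when an agent's information affects the payoffs of others. Types may be multidimensional, payoffs need not be separable or monotone, and the principal can deny access. Externalities are bounded by a metric $D$ on the alternatives. For every metric, the worst-case loss equals, up to universal constants, the smaller of one and Talagrand's $\gamma_2$ functional of $\sqrt D$. If $D$ is of negative type and each agent is either small or has a linear valuation, we find the exact first-order loss: it is the expected maximum of a Gaussian process. The principal attains it by adding a randomly scaled copy of this process to her objective and restricting the access of pivotal agents. With externalities of size $\delta$, the loss is asymptotically $2\sqrt{\delta/\pi}$ in the choice of a product's quality. In an auction with $N$ bidders, approximate efficiency can be guaranteed if and only if $\delta\log N\to0$.
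\end{abstract}

\section{Introduction}

A principal must choose one alternative for a group of agents: the design of a product, the scale of a club good, the winner of an auction. Each agent knows something that bears on what the alternatives are worth to others, or on what they cost. The principal can charge the agents and deny them access. She wants truthful reporting to be optimal whatever they believe about each other.

Bedard, Goeree, and Sun (2023) solve this problem for one-dimensional types and a separable objective. They show that the optimal mechanism follows from a multivariate form of ironing, expressed through majorization, and that random access relaxes the incentive constraints. They leave open non-separable objectives and multidimensional types.

In those cases it is unclear that much can be achieved at all. With multidimensional types, efficiency is generically unattainable (Jehiel and Moldovanu, 2001), and generically every deterministic ex post implementable public choice rule is constant (Jehiel et al., 2006). These results apply however weak the externalities are. Without externalities, on the other hand, the Vickrey--Clarke--Groves mechanism is efficient. How much must be lost when externalities are weak, and which mechanism loses least?

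We answer both questions in a minimax sense. Let $A$ be the set of alternatives. Suppose that no agent's information changes the others' total payoff from $a$ relative to $b$ by more than $D(a,b)$. Let $L(A,D)$ be the loss of the best mechanism in the worst such environment, in units of the total value at stake. Our first result is that, for every metric $D$,
\begin{equation}\label{intro}
L(A,D)\ \asymp\ \min\bigl\{1,\ \gamma_2(A,\sqrt D)\bigr\},
\end{equation}
where $\gamma_2$ is Talagrand's chaining functional. The constants are universal. They do not depend on the number of agents or alternatives, on the type spaces, or on the shape of payoffs.

Our second result identifies the constant. Suppose there is a centered Gaussian process with $\E(G_a-G_b)^2=2D(a,b)$. This holds for symmetric alternatives, for quality levels on a line, and for products with several attributes. Suppose also that each agent either is small or has a valuation that is linear in her allocation, as in Bedard, Goeree, and Sun. Then the loss is
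\[
w+O\bigl(w^2\log(e/w)\bigr),\qquad\text{where } w=\E\max_{a\in A}G_a\le1 .
\]
The mechanism that attains it is simple. The principal adds $sG$ to total surplus, where $s$ is a random scale with an explicit distribution, and chooses the maximizer. She restricts an agent's access only if that agent could have changed the choice.

It follows that externalities of size $\delta$ cost an amount of order $\sqrt\delta$. The impossibility theorems therefore do not create a discontinuity at private values, although the first bit of interdependence has infinite marginal cost. Both lotteries and access rights are needed for this conclusion. Without either one, the loss can be $1/2$ for every $\delta>0$.

Our results concern the worst case over environments. They do not give the exactly optimal mechanism for each prior, and outside the class covered by the second result the loss is determined only up to a constant factor.

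\subsection{Related Literature}

Ironing goes back to Mussa and Rosen (1978) and Myerson (1981). Toikka (2011) and Augias (2026) treat non-separable objectives with a single one-dimensional type. We take the model of access rights from Bedard, Goeree, and Sun (2023), and our lower bound can be read as an instance of their coordinatewise majorization.

Dasgupta and Maskin (2000) obtain efficient auctions under single crossing. Bikhchandani (2006) constructs ex post incentive compatible auctions with multidimensional signals by selling only when one bidder is far enough ahead. Given the noise, our auction is of this kind. McLean and Postlewaite (2015) show that informational smallness yields approximate ex post incentive compatibility. We keep incentives exact and measure the surplus lost.

The closest result we know is that of Nissim, Smorodinsky, and Tennenholtz (2012). They combine the exponential mechanism of McSherry and Talwar (2007) with restrictions on agents' reactions. This implements insensitive objectives in ex post equilibrium, with a loss of order roughly $N^{-1/2}$ for $N$ agents. Our contributions are the characterization \eqref{intro} with its matching lower bound, the exact constant, and the treatment of agents whose own stakes are large. Huang and Kannan (2012) show that the exponential mechanism is truthful under private values. The idea of randomizing so that no agent is likely to be pivotal appears in Goldberg and Hartline (2003).

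A literature in computer science obtains approximation ratios under approximate single crossing or submodularity (Eden et al., 2018, 2019; Feldman, 2026), including for excludable public projects (Cohen et al., 2023). Eden, Goldner, and Zheng (2022) compare each bidder with her rivals' values purged of her own signal, a device we also use. Loiseau, Mauras, and Xu (2026) study the computation of the best ratio for given valuations. We assume neither ordered signals nor submodularity.

The probabilistic tools are classical. We use Talagrand's (1987) theory of majorizing measures and Gaussian interpolation in the manner of Stein's method (see Chatterjee, 2005). Lemma~\ref{tilt} is the change of measure behind Brown--Resnick processes (Kabluchko, Schlather, and de Haan, 2009). The nested logit rule is due to McFadden (1978), and Cesa-Bianchi and Lugosi (1999) combine exponential weights with chaining.

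\subsection{Organization}

Section 2 sets up the model and states the main results. Section 3 shows why access must be restricted at random. Section 4 applies the results to product design and to auctions, and Section 5 concludes. Appendix A contains the proofs.

\section{Informational Size and the Cost of Ironing}

There is a finite set $A$ of at least two alternatives. Agent $i\in\{1,\dots,N\}$ has a type $x_i$ in an arbitrary set $X_i$. At the profile $x$, she values access to alternative $a$ at $v_i(a,x)\ge0$ and exclusion at zero. We choose units so that $\sum_iv_i(a,x)\le1$ for all $a$ and $x$. The principal's cost $C(a,x)$ is an arbitrary real function. Total surplus is
\[
S(a,x)=\sum_iv_i(a,x)-C(a,x).
\]
We write $S(x)$ and $v_i(x)$ for the corresponding vectors in $\R^A$.

A mechanism specifies a lottery $p(\cdot,x)$ over $A$, the probability $y_i(a,x)\in[0,p(a,x)]$ that $a$ is chosen and $i$ has access, and payments $t_i(x)$. It is \emph{ex post incentive compatible} (EPIC) if
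\[
y_i(x)\cdot v_i(x)-t_i(x)\ \ge\ y_i(x_i',x_{-i})\cdot v_i(x)-t_i(x_i',x_{-i})\qquad\text{for all }i,x,x_i'.
\]
It is \emph{individually rational} if the left side is non-negative. Every mechanism we construct is individually rational and has non-negative payments. Our lower bounds use incentive compatibility only.

The \emph{loss} at $x$ is the first-best surplus minus the surplus achieved:
\begin{equation}\label{loss}
\ell(x)=\sum_ap(a,x)\bigl[\max_bS(b,x)-S(a,x)\bigr]+\sum_{a,i}\bigl[p(a,x)-y_i(a,x)\bigr]v_i(a,x).
\end{equation}
The first term is the cost of choosing the wrong alternative. The second is the cost of exclusion.

\subsection{Informational Size}

Let $D$ be a metric on $A$. A vector $h\in\R^A$ is \emph{$D$-Lipschitz} if $|h_a-h_b|\le D(a,b)$ for all $a,b$.

\begin{definition}
Agent $i$ has \textbf{$D$-small externalities} if every change in her type changes $S(x)-v_i(x)$ by a $D$-Lipschitz vector. She is \textbf{$D$-small} if every such change alters $S(x)$ by a $D$-Lipschitz vector. An environment is \textbf{admissible} if each agent has at least one of these properties.
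\end{definition}

The first property does not limit how much an agent's type matters to herself. Neither property limits the combined effect of many agents' information, so values can be far from private.

Call a valuation \emph{linear} if $v_i(a,x)=u_i(x)g_i(a)$ with $u_i,g_i\ge0$. Types may still be multidimensional. Define
\[
L(A,D)=\sup_{\text{admissible environments}}\ \ \inf_{\text{EPIC mechanisms}}\ \ \sup_x\ \ell(x).
\]
Define $L_1(A,D)$ in the same way, over the admissible environments in which every agent who is not $D$-small has a linear valuation. Clearly $L_1\le L$.

Let $\mu_K$ denote the expected maximum of $K$ independent standard normal variables.

\begin{example}[Adverse selection]\label{lemons}
{\em There are $K$ alternatives, at distance $\delta$ from each other. Each has $m\ge2/\delta$ \emph{fans}, who value no other alternative. A fan has type $x_i\in\{0,1\}$ and value $(1-\eta+\eta x_i)/m$, where $\eta\in(0,1)$ is small. If $k_a$ fans of $a$ have type 1, then $C(a,x)=\delta k_a$. Every agent is $D$-small and has $D$-small externalities.

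Let types be independent with $\Pr[x_i=1]=1/(\delta m)$. Even Bayesian incentive compatibility requires that type 1 be served at least as often as type 0. So a fan of $a$ has
\[
\E\,y_i(a,x)\le\E[y_i(a,x)\mid x_i=1]\le\delta m\,\E[p(a,x)x_i].
\]
Multiplying by $1/m$ and summing over agents shows that the expected value delivered is at most the expected cost. No mechanism has positive expected surplus. The expected first-best surplus is at least $\E\max_a(1-\delta k_a)-\eta$. As $m\to\infty$ the $k_a$ become Poisson with mean $1/\delta$, and the first term is then $(1+o(1))\sqrt\delta\,\mu_K$ as $\delta\to0$. Theorem~\ref{sharp} shows that this example is, to first order, the worst case for $L_1$.}\done
\end{example}

\subsection{Arbitrary Valuations}

\begin{definition}
Consider sequences $(\mathcal A_k)_{k\ge0}$ of successively finer partitions of $A$ with $\mathcal A_0=\{A\}$ and $|\mathcal A_k|\le2^{2^k}$. Let $A_k(a)$ be the cell of $\mathcal A_k$ that contains $a$. The \textbf{chaining functional} is
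\[
\gamma(A,D)=\gamma_2(A,\sqrt D)=\min_{(\mathcal A_k)}\ \max_{a\in A}\ \sum_{k\ge0}2^{k/2}\sqrt{\diam_D A_k(a)} .
\]
\end{definition}

For $K$ alternatives at mutual distance $\delta$, it is of order $\sqrt{\delta\log K}$. It can be much smaller when the alternatives resemble each other.

\begin{theorem}\label{general}
There is a universal constant $c>0$ such that, for every finite metric space $(A,D)$,
\[
c\,\min\{1,\gamma(A,D)\}\ \le\ L_1(A,D)\ \le\ L(A,D)\ \le\ \min\{1,4\gamma(A,D)\}.
\]
\end{theorem}

For the upper bound, the principal draws the alternative from a nested logit rule whose nests are the cells of the best partition sequence. No agent's externality can then change any choice probability by more than a factor $e^{\gamma}$. Each agent's access is computed with her externality removed, and is scaled down by this factor so that it remains feasible.

\subsection{Gaussian Ironing}

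\begin{definition}
The metric $D$ is of \textbf{negative type} if there is a centered Gaussian vector $(G_a)_{a\in A}$ with $\E(G_a-G_b)^2=2D(a,b)$. Its \textbf{width} is $w=w(A,D)=\E\max_aG_a$.
\end{definition}

Euclidean metrics, $\ell_1$ metrics, and ultrametrics are of negative type. Since $\E\max\{G_a,G_b\}=\sqrt{D(a,b)/\pi}$, the diameter $\Delta$ of $(A,D)$ satisfies
\begin{equation}\label{diam}
\Delta\le\pi w^2 .
\end{equation}

\begin{theorem}\label{sharp}
If $D$ is of negative type and $w\le1$, then
\[
w-4w^2\ \le\ L_1(A,D)\ \le\ w+7w^2\log(e/w).
\]
\end{theorem}

Both bounds rest on one identity. Write $D_a$ for the vector $(D(a,b))_{b\in A}$. Among $D$-Lipschitz changes in surplus, it is the least favorable to $a$. Fix any $o\in A$.

\begin{lemma}\label{tilt}
Let $F:\R^A\to\R_{\ge0}$ be measurable and unchanged when a constant is added to all coordinates. For all $a\in A$ and $t\in\R$,
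\[
\E F(G+tD_a)=\E\bigl[F(G+tD_o)\,e^{-t(G_a-G_o)-t^2D(o,a)}\bigr].
\]
\end{lemma}

The principal uses the noise $\xi=sG$, where $s$ is independent of $G$ and has density
\begin{equation}\label{scale}
\sqrt{1+w^2}\ \frac{s}{(1+s^2)^{3/2}},\qquad s\ge w .
\end{equation}
For $z\in\R^A$, let $a^*$ be the maximizer of $z+\xi$, which is almost surely unique. Call the choice \emph{stable} if $z_{a^*}+\xi_{a^*}>z_b+\xi_b+D(a^*,b)$ for all $b\ne a^*$. No $D$-Lipschitz change in $z$ can overturn a stable choice.

\begin{lemma}\label{margin}
If $w\le1$, then for every $z\in\R^A$,
\[
\E\bigl[\max_bz_b-z_{a^*}\bigr]+\Pr[\text{the choice is not stable}]\ \le\ w+7w^2\log(e/w).
\]
\end{lemma}

More noise makes the choice worse but more often stable. The density \eqref{scale} is chosen so that the weighted sum of the two costs is, to first order, an exact derivative in $s$. Its integral is then at most about $w$, whatever $z$ is.

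\subsection{The Hardest Environments}

\begin{theorem}\label{lower}
Let $A'\subseteq A$ have at least two elements, and let $D'\le D$ be a metric of negative type on $A'$, with Gaussian vector $G$ and width $w'$. Fix $o\in A'$ and let $\theta=\E\max_{a\in A'}e^{G_a-G_o-D'(o,a)}$. Then
\[
L_1(A,D)\ \ge\ 1-\frac1\theta\ \ge\ w'-4w'^2 .
\]
The bound holds even among environments with binary types and linear valuations in which every agent is $D$-small and has $D$-small externalities.
\end{theorem}

The proof constructs a prior under which ironing makes all alternatives tie. As in Example~\ref{lemons}, each alternative has many fans. When a fan of $a$ has the high type, the surplus vector $z$ moves by $D'_a$. Let $\varphi$ be the density of $G$ modulo constants, and take the prior to be proportional to $\psi(z)=\max_a\varphi(z+D'_a)$. Lemma~\ref{tilt} gives
\begin{equation}\label{tie}
e^{z_a-\max z}\,\psi(z)=\varphi(z+D'_a).
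\end{equation}
The left side bounds the weight that the objective places on serving the fans of $a$. Incentive compatibility allows this weight to be moved from each fan's low type to her high type. This is majorization in the fan's own coordinate, in the sense of Bedard, Goeree, and Sun (2023). By \eqref{tie}, after the move every alternative carries the same weight $\varphi$.

In these environments the externality falls on the principal's cost. The same first-order loss arises when it falls only on other agents. Let $L_0$ be defined like $L_1$, but over environments with $C\equiv0$.

\begin{theorem}\label{nocost}
For every finite metric space, $\liminf_{\delta\to0}\delta^{-1/2}L_0(A,\delta D)\ge c\,\gamma(A,D)$, where $c>0$ is universal. If $D$ is of negative type, then $\lim_{\delta\to0}\delta^{-1/2}L_0(A,\delta D)=w(A,D)$.
\end{theorem}

\section{Probabilistic Access Rights}

Our mechanisms exclude little value, but they cannot do without exclusion or without lotteries. A mechanism has \emph{open access} if $y_i=p$ for all $i$. It is \emph{deterministic} if $p$ and all $y_i$ take values in $\{0,1\}$.

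\begin{theorem}\label{need}
For every $\delta>0$, there is an instance of Example~\ref{lemons} with two alternatives in which every EPIC mechanism with open access, and every deterministic EPIC mechanism, has loss at least $1/2$ at some profile.
\end{theorem}

With both instruments, Theorem~\ref{sharp} bounds the loss in the same instance by $(1+o(1))\sqrt{\delta/\pi}$.

\section{Applications}

\subsection{The Design of Mass-Produced Goods}

A seller chooses one quality $q$ for all buyers, from a grid in $[0,1]$. Values and costs may depend on $q$ and on the types in any way. Suppose that one buyer's information changes the marginal surplus of quality by at most $\delta$. Then all buyers are $D$-small for $D(q,q')=\delta|q-q'|$. The Gaussian process is $\sqrt{2\delta}\,B_q$, where $B$ is a Brownian motion, and $\E\max_{[0,1]}B=\sqrt{2/\pi}$. With $k$ attributes and the $\ell_1$ metric, it is a sum of $k$ independent such processes. Theorem~\ref{sharp} gives the following.

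\begin{corollary}
Fix $k$. Let $A$ be a uniform grid in $[0,1]^k$ and let $D(q,q')=\delta\|q-q'\|_1$. As $\delta$ and the mesh of the grid tend to zero, at any relative rate,
\[
L_1(A,D)=(1+o(1))\,2k\sqrt{\delta/\pi}.
\]
\end{corollary}

In a market with $N$ buyers of comparable size, $\delta$ is of order $1/N$. The loss is then of order $N^{-1/2}$, and the seller attains it by adding a randomly scaled Brownian path to her objective.

The same mechanisms serve a seller who maximizes profit. Let types be independent, with $x_i$ drawn from a finite ordered set with probabilities $f_i>0$ and distribution function $F_i$. Let $v_i(a,x)$ be non-decreasing in $x_i$, and let $\overline\Delta_iv_i(a,x)$ be its increase when $x_i$ rises by one step (zero at the top type). Define
\[
M\!R_i(a,x)=v_i(a,x)-\frac{1-F_i(x_i)}{f_i(x_i)}\,\overline\Delta_iv_i(a,x),\qquad
S^+=\sum_i\max\{M\!R_i,0\}-C .
\]

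\begin{corollary}\label{profit}
Suppose that a positive $M\!R_i(a,x)$ stays positive when $x_i$ rises, and that a change in one type changes $S^+(x)$ by a $D$-Lipschitz vector. Then some EPIC, individually rational mechanism earns an expected profit within $4\gamma(A,D)$ of the best Bayesian incentive compatible, interim individually rational mechanism. If $D$ is of negative type and $w\le1$, the gap is also at most $w+7w^2\log(e/w)$.
\end{corollary}

\subsection{Auctions with Multidimensional Signals}

One item is sold to one of $N\ge2$ bidders, who have values $v_i(x)>0$ and arbitrary types. The seller may withhold the item. In this subsection values are not normalized.

\begin{definition}
Values satisfy \textbf{$\delta$-single crossing} if, whenever $x$ and $x'$ differ only in bidder $i$'s type and $v_i(x')\ge v_i(x)$,
\[
\frac{v_j(x')}{v_i(x')}\le e^{\delta}\,\frac{v_j(x)}{v_i(x)}\qquad\text{for all }j .
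\]
\end{definition}

This holds, for instance, if no bidder's type changes a rival's value by more than a factor $e^\delta$. Let $\rho_N(\delta)$ be the supremum of the $\rho$ such that every such auction has an EPIC mechanism with expected surplus at least $\rho\max_iv_i(x)$ at every $x$.

\begin{theorem}\label{auction}
Let $w=\sqrt\delta\,\mu_N$. Then $\rho_N(\delta)\le e^{-w+\delta/2}$, and if $w\le1$ then $\rho_N(\delta)\ge1-w-7w^2\log(e/w)$. Hence, along any sequence of pairs $(N,\delta)$, we have $\rho_N(\delta)\to1$ if and only if $\delta\log N\to0$, and in that case
\[
1-\rho_N(\delta)=(1+o(1))\sqrt\delta\,\mu_N .
\]
The upper bound holds even for the ratio of expected surpluses, with independent and identically distributed two-dimensional types.
\end{theorem}

\section{Conclusion}

When the principal can restrict access at random, the worst-case cost of informational externalities is determined by the geometry of the alternatives. Multidimensional types and non-separable payoffs raise it by at most a constant factor over binary types and linear valuations. For metrics of negative type, one Gaussian process describes both the hardest environment and the best mechanism.

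Three questions remain. We do not know the exact first-order loss when large agents have non-linear valuations, or when the metric is not of negative type. We also do not know whether Bayesian incentive constraints with independent types can cost much less than ex post constraints. For a fixed number of symmetric alternatives, Example~\ref{lemons} shows that they cost as much as $L_1$ to first order.

\appendix
\section{Proofs}

The lower bounds in Theorems~\ref{general} and~\ref{sharp} use Theorem~\ref{lower}, whose proof relies only on Lemma~\ref{tilt} and \eqref{diam}.

We use two theorems of Talagrand (1987). See Talagrand (2005) for the form of $\gamma_2$ used here, and Mendel and Naor (2013) for the formulation of (T1). There is a universal constant $c_0>0$ such that:
\begin{itemize}
\item[(T1)] Every finite metric space $(A,d)$ has a subset $A'$ carrying an ultrametric $u\le d$ with $\gamma_2(A',u)\ge c_0\,\gamma_2(A,d)$.
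\item[(T2)] Every centered Gaussian vector $(G_a)_{a\in A}$ satisfies $\E\max_aG_a\ge c_0\,\gamma_2(A,d_G)$, where $d_G(a,b)^2=\E(G_a-G_b)^2$.
\end{itemize}
Apply (T1) with $d=\sqrt D$ and put $D'=u^2$. This is again an ultrametric, so it is a metric of negative type. By (T2), every finite metric space $(A,D)$ therefore has a subset $A'$ and a metric of negative type $D'\le D$ on it with
\begin{equation}\label{skeleton}
w(A',D')\ge c_0^2\,\gamma(A,D).
\end{equation}

\proofof{Theorem~\ref{general}}
\emph{Lower bound.} Take $(A',D')$ as in \eqref{skeleton}. Multiply $D'$ by a number in $(0,1]$ so that its width becomes $\omega=\min\{c_0^2\gamma(A,D),1/8\}$. Theorem~\ref{lower} gives $L_1\ge\omega-4\omega^2\ge\omega/2$.

\emph{Upper bound.} Choosing the efficient alternative and excluding everyone loses at most 1. For the other bound, write $\gamma=\gamma(A,D)$ and fix an optimal partition sequence. Its cells are eventually singletons. We regard cells at different levels as distinct, and call $B'\in\mathcal A_{k+1}$ a child of $B\in\mathcal A_k$ if $B'\subseteq B$.

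Define functions of $z\in\R^A$ recursively. For a singleton, $\Phi_{\{a\}}(z)=z_a$. For any other $B\in\mathcal A_k$,
\[
\Phi_B=\tau_B\log\sum_{B'\text{ child of }B}e^{\Phi_{B'}/\tau_B},\qquad \tau_B=2^{-k/2}\sqrt{\diam B}.
\]
Let $\Phi$ be the function at the root. It is smooth and convex, and $\Phi(z)\ge\max z$. By the chain rule, $P(z)=\nabla\Phi(z)$ is the distribution of the endpoint of a walk that starts at the root and moves from $B$ to its child $B'$ with probability $\pi(B'|B)=e^{(\Phi_{B'}-\Phi_B)/\tau_B}$.

We need two properties of $P$. First, $\Phi_B-\sum_{B'}\pi(B'|B)\Phi_{B'}$ is $\tau_B$ times the entropy of $\pi(\cdot|B)$. It is thus at most $\tau_B2^{k+1}\log2=(2\log2)\,2^{k/2}\sqrt{\diam B}$. Summing along the walk and taking expectations,
\begin{equation}\label{accuracy}
\max z-P(z)\cdot z\ \le\ \Phi(z)-P(z)\cdot z\ \le\ (2\log2)\,\gamma .
\end{equation}
Second, let $h$ be $D$-Lipschitz. Each $\Phi_B$ is non-decreasing, depends only on the coordinates in $B$, and rises by $t$ when all of them rise by $t$. So adding $h$ to $z$ changes both $\Phi_B$ and $\Phi_{B'}$ by amounts in $[\min_Bh,\max_Bh]$. Hence $\log\pi(B'|B)$ changes by at most $\diam B/\tau_B=2^{k/2}\sqrt{\diam B}$. Summing along the path to each $a$,
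\begin{equation}\label{stability}
e^{-\gamma}P(z)\le P(z+h)\le e^{\gamma}P(z).
\end{equation}

Let $p(x)=P(S(x))$, and fix a reference type $x_i^0$ for each agent. If $i$ is $D$-small, let $y_i(x)=e^{-\gamma}P(S(x_i^0,x_{-i}))$ and $t_i=0$. Her payoff is non-negative and does not depend on her report. Otherwise let $r=S(x_i^0,x_{-i})-v_i(x_i^0,x_{-i})$ and
\[
y_i(x)=e^{-\gamma}P(v_i(x)+r),\qquad
t_i(x)=y_i(x)\cdot v_i(x)-e^{-\gamma}\bigl[\Phi(v_i(x)+r)-\Phi(r)\bigr].
\]
Convexity gives $t_i\ge0$. If her true valuation is $v$ and her report implies the valuation $v'$, her payoff is
\[
e^{-\gamma}\bigl[\Phi(v'+r)+\nabla\Phi(v'+r)\cdot(v-v')-\Phi(r)\bigr].
\]
By convexity this is largest at $v'=v$, where it is non-negative. So the mechanism is EPIC and individually rational.

In both cases the argument of $P$ in $y_i$ differs from $S(x)$ by a $D$-Lipschitz vector. By \eqref{stability}, $e^{-2\gamma}p\le y_i\le p$. The mechanism is therefore feasible, and \eqref{loss} and \eqref{accuracy} give $\ell(x)\le(2\log2)\gamma+2\gamma\le4\gamma$. \done

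\proofof{Lemma~\ref{tilt}}
The variable $Y=-t(G_a-G_o)$ has variance $2t^2D(o,a)$. Reweighting by $e^{Y-\operatorname{Var}(Y)/2}$ preserves the covariance of the Gaussian vector $(G_b-G_o)_b$ and shifts its mean by
\[
\operatorname{Cov}(G_b-G_o,Y)=t\,[D(a,b)-D(o,b)-D(o,a)].
\]
Up to a constant, this shift is $t(D_a-D_o)$. \done

\proofof{Lemma~\ref{margin}}
Normalize $\max z=0$ and condition on $s$. Let $I$ be the almost surely unique maximizer of $z+D_o+sG$, and define
\[
H(s)=\E\max(z+sG),\qquad J(s)=\E\max(z+D_o+sG).
\]
Both functions are convex and Lipschitz. For $s>0$ we have $H'(s)=\E G_{a^*}$ and $J'(s)=\E G_I$. Also $0\le H\le J\le H+\Delta$, and $H(s)/s\to w$ as $s\to\infty$.

The first cost is $-\E z_{a^*}=sH'(s)-H(s)$. For the second, the choice is stable and equal to $a$ exactly when $a$ is the unique maximizer of $z+D_a+sG$. Lemma~\ref{tilt} with $t=1/s$, followed by $e^{-y}\ge1-y$, gives
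\[
\Pr[\text{stable}]=\sum_a\E\bigl[\one\{I=a\}\,e^{-(G_a-G_o)/s-D(o,a)/s^2}\bigr]\ \ge\ 1-\frac{J'(s)}s-\frac\Delta{s^2}.
\]
So the total cost given $s$ is at most $sH'-H+J'/s+\Delta/s^2$. Put $k(s)=(1+s^2)^{-3/2}$. Multiplying this bound by $sk(s)$ yields
\[
\frac{d}{ds}\left[\frac{H(s)}{\sqrt{1+s^2}}\right]+(J-H)'(s)\,k(s)+\frac{\Delta\,k(s)}s .
\]
We integrate each term over $[w,\infty)$. The first gives at most $w$, because $H\ge0$. The second gives at most $\Delta$ by integration by parts, because $0\le J-H\le\Delta$ and $k$ decreases from at most 1 to 0. The third gives at most
\[
\Delta\Bigl(\int_w^1s^{-1}ds+\int_1^\infty s^{-4}ds\Bigr)=\Delta\Bigl(\log\frac1w+\frac13\Bigr).
\]
By \eqref{diam} and \eqref{scale}, the expected total cost is at most
\[
\sqrt{1+w^2}\,\Bigl[w+\pi w^2\Bigl(\frac43+\log\frac1w\Bigr)\Bigr]
\le w+\frac{w^2}2+\sqrt2\,\pi w^2\Bigl(\frac43+\log\frac1w\Bigr),
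\]
which is at most $w+7w^2\log(e/w)$. \done

\proofof{Theorem~\ref{sharp}}
The lower bound is Theorem~\ref{lower} with $(A',D')=(A,D)$.

For the upper bound, let $M(x)$ be the set of maximizers of $S(x)+\xi$. At each $x$ it is almost surely a singleton $\{a^*\}$, and the principal chooses $a^*$.

If $i$ is $D$-small, let $t_i=0$ and
\[
y_i(a,x)=\Pr\bigl[a\in M(x_i',x_{-i})\text{ for every }x_i'\bigr].
\]
The event is closed in $\xi$, hence measurable. We have $y_i\le p$, and $y_i$ does not depend on $i$'s report. When the choice is stable, she has access.

Otherwise $v_i=u_ig_i$ and $i$ has $D$-small externalities. Let
\[
\zeta_i(x)=\inf_{x_i':\ u_i(x_i',x_{-i})\ge u_i(x)}\ \ \max_{a\in M(x_i',x_{-i})}g_i(a).
\]
This is upper semicontinuous in $\xi$, and almost surely $\zeta_i(x)\le g_i(a^*)$. Give $i$ access with probability $\zeta_i(x)/g_i(a^*)$, where $0/0=1$. Then $y_i(x)\cdot g_i=\E\zeta_i(x)$.

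For fixed $x_{-i}$, this expectation is a non-decreasing function of $u_i(x)$. Extend it to a non-negative, non-decreasing function $\chi$ on $\R_{\ge0}$, and charge $u\chi(u)-\int_0^u\chi$ at the reported $u=u_i(x)$. An agent whose true parameter is $u$ and whose report implies $u'$ gets $\int_0^{u'}\chi+(u-u')\chi(u')\le\int_0^u\chi$. So the mechanism is EPIC and individually rational.

Suppose the choice is stable, and let $x'=(x_i',x_{-i})$ have $u_i(x')\ge u_i(x)$. Then
\[
S(x')=S(x)+h+[u_i(x')-u_i(x)]\,g_i
\]
with $h$ $D$-Lipschitz. So at $x'$ the alternative $a^*$ still strictly beats every $b\neq a^*$ with $g_i(b)\le g_i(a^*)$. Hence $\zeta_i(x)=g_i(a^*)$, and $i$ has full access.

Thus nobody is excluded when the choice is stable, and exclusion costs at most 1 when it is not. Lemma~\ref{margin} with $z=S(x)$ bounds \eqref{loss}. \done

\proofof{Theorem~\ref{lower}}
By Jensen's inequality and \eqref{diam}, $\theta\ge e^{y}$ with $y=w'-\pi w'^2$. If $y\ge0$, then $1-1/\theta\ge y-y^2/2\ge w'-4w'^2$. If $y<0$, the same conclusion follows from $\theta\ge1$. It remains to prove that $L_1\ge1-1/\theta$.

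\emph{Step 1: a perturbation.} Let $d_0$ be the least positive distance in $D'$. Replace $D'$ by $(1-\varepsilon)(D'+\varepsilon d_0\one\{a\ne b\})$. This amounts to adding small independent normal variables to the $G_a$ and rescaling, so $\theta$ and $w'$ are recovered as $\varepsilon\to0$. We may thus assume that $D'\le(1-\varepsilon^2)D$, and that $G$ has a density $\varphi$ on the space $V$ of vectors in $\R^{A'}$ modulo constants. Extend $D'_a$ to $A$ by
\[
h_a(b)=\min_{b'\in A'}\bigl[D'(a,b')+(1-\varepsilon^2)D(b',b)\bigr].
\]
The vector $h_a$ is $(1-\varepsilon^2)D$-Lipschitz.

\emph{Step 2: the prior.} Lemma~\ref{tilt} with $t=-1$ says that $\varphi(z+D'_a)=e^{z_a-z_o}\varphi(z+D'_o)$. Taking the maximum over $a$ gives \eqref{tie}. Since $\varphi(\cdot+D'_o)$ is the density of $G-D'_o$, it also gives $\int_V\psi=\theta$.

Modulo constants, the vectors $D'_o-D'_a$ with $a\ne o$ are the columns of the covariance matrix of $(G_b-G_o)_{b\ne o}$. They therefore form a basis of $V$. Let $Q$ be the half-open parallelepiped that they span. For $n\in\Z^{A'}$ write
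\[
z^n=z+\sum_an_aD'_a,\qquad \sigma(n)=\sum_an_a .
\]
For each integer $j$, the sets $\{z^n:z\in Q\}$ with $\sigma(n)=j$ partition $V$. For a positive integer $T$, let $\mathcal B_T$ be the set of $n$ with $\sigma(n)=0$ and all $|n_a|\le T$. Let $Q_T=\{z^n:z\in Q,\ n\in\mathcal B_T\}$.

\emph{Step 3: the environments.} Fix $z\in Q$, an integer $T$, a number $\kappa\in(0,1)$, and an integer $m>2T$. Each $a\in A'$ has $m$ fans with types in $\{0,1\}$, who value no other alternative. Let $n_a(x)+T$ be the number of fans of $a$ with type 1. We require the following.
\begin{itemize}
\item[(i)] A fan's value for her alternative is at least $\kappa/m$ and strictly increases with her type.
\item[(ii)] If $n=n(x)\in\mathcal B_T$, then $S(x)$ equals $z^n$ on $A'$ up to a constant, and $S(b,x)\le\max S(x)-\kappa$ for all $b\notin A'$.
\end{itemize}
To arrange this, give each fan the value $(\kappa+(1-\kappa)x_i)/m$. Choose $C$ so that $S(b,x)=z_b+\sum_an_a(x)h_a(b)$, with $z_b$ sufficiently negative for $b\notin A'$. A change in the type of a fan $i$ of $a$ changes $S$ by $\pm h_a$. The change in $S-v_i$ differs from this by $(1-\kappa)/m$ in one coordinate. For large $m$, both changes are $D$-Lipschitz.

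\emph{Step 4: the incentive constraints.} This step and the next use only (i), (ii), and admissibility. Take an EPIC mechanism with loss at most $\lambda$ at every profile. Fix $n\in\mathcal B_T$ and a profile $x$ with $n(x)=n$. Put $r_a=\max z^n-z^n_a$. Let $Y_a\le p(a,x)$ be the average of $y_i(a,x)$ over the fans of $a$. By \eqref{loss},
\begin{align*}
\frac\lambda\kappa&\ \ge\ \sum_{b\notin A'}p(b,x)+\sum_{a\in A'}\bigl[Y_ar_a+p(a,x)-Y_a\bigr]\\
&\ =\ 1-\sum_{a\in A'}Y_a(1-r_a)\ \ge\ 1-\sum_{a\in A'}Y_ae^{-r_a}.
\end{align*}
Let $i$ be a fan of $a$ with type 0, and let $x^i$ be $x$ with her type switched to 1. Adding her two incentive constraints and using (i) gives $y_i(a,x)\le y_i(a,x^i)\le p(a,x^i)$.

Now draw $x$ uniformly subject to $n(x)=n$, and draw $i$ uniformly among the type-0 fans of $a$. By symmetry, $x^i$ is uniform subject to $n(x^i)=n+e_a$, where $e_a$ is the unit vector. Let $\bar p_a(n')$ be the average of $p(a,\cdot)$ over the profiles with counts $n'$. At most $2T$ fans of $a$ have type 1 at $x$, so the average of $Y_a$ is at most $\bar p_a(n+e_a)+2T/m$. Therefore
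\begin{equation}\label{counts}
1-\frac\lambda\kappa-\frac{2T|A'|}m\ \le\ \sum_{a\in A'}e^{-r_a}\,\bar p_a(n+e_a).
\end{equation}

\emph{Step 5: summation.} By \eqref{tie}, $e^{-r_a}\psi(z^n)=\varphi(z^{n+e_a})$. Multiply \eqref{counts} by $\psi(z^n)$, sum over $n\in\mathcal B_T$, and group the terms on the right by $n'=n+e_a$. Since $\sum_a\bar p_a(n')\le1$,
\[
\Bigl(1-\frac\lambda\kappa-\frac{2T|A'|}m\Bigr)\sum_{n\in\mathcal B_T}\psi(z^n)\ \le\ \sum_{\sigma(n')=1}\varphi(z^{n'}).
\]
The mechanism no longer appears. The inequality holds for every $\lambda>L_1$ and all large $m$. Pass to the limit in both, and then integrate over $z\in Q$, to obtain
\begin{equation}\label{final}
\Bigl(1-\frac{L_1}\kappa\Bigr)\int_{Q_T}\psi\ \le\ \int_V\varphi=1 .
\end{equation}
Letting $T\to\infty$ and $\kappa\to1$ gives $(1-L_1)\theta\le1$. \done

\proofof{Theorem~\ref{nocost}}
Let $(A',D')$ be as in Theorem~\ref{lower}. We show that
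\[
\liminf_{\delta\to0}\delta^{-1/2}L_0(A,\delta D)\ge w'.
\]
Both claims then follow, from \eqref{skeleton} and from $L_0\le L_1$ together with Theorem~\ref{sharp}.

Perturb $D'$ as in Step 1 above and hold it fixed. Use the notation of Step 2 for the metric $\delta D'$, with $T=\lceil\delta^{-2/3}\rceil$. Each $z\in Q$ has a representative with entries $O(\delta)$, which we extend by zero outside $A'$. Define
\[
f(b,x)=z_b+\delta\sum_{a\in A'}\min\{n_a(x),T\}\,h_a(b).
\]
Then $|f|\le\beta$ for some $\beta=O(\delta^{1/3})$ that does not depend on $z$ or $m$. Take $\delta$ small enough that $\beta<1/4$.

Let $C\equiv0$ and give each fan the value $(1-3\beta+\beta x_i)/m$. Add one agent with a single type. Her value for $b$ is $\beta+f(b,x)$, plus $\beta/m$ for each type-0 fan of $b$. All values are non-negative, and
\[
S(b,x)=\begin{cases}1-\beta+f(b,x)&\text{if }b\in A',\\ \beta+f(b,x)&\text{if }b\notin A'.\end{cases}
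\]
So total value is at most 1, every agent is $\delta D$-small, and (i) and (ii) hold with $\kappa=1-4\beta$. Steps 4 and 5 give \eqref{final} with $L_0(A,\delta D)$ in place of $L_1$.

Use the basis that spans $Q$ as coordinates on $V$. Each $\varphi(\cdot+\delta D'_a)$ is then the density of a Gaussian vector with mean $O(1)$ and standard deviations $O(\delta^{-1/2})$. The set $Q_T$ contains the centered cube of radius $T/|A'|-1$. Since $\psi\le\sum_a\varphi(\cdot+\delta D'_a)$, Gaussian tail bounds show that $\psi$ has mass $o(\delta)$ outside $Q_T$. Its total mass is at least $e^{\sqrt\delta w'-\pi\delta w'^2}$. Hence $\int_{Q_T}\psi\ge1+\sqrt\delta\,w'-O(\delta)$, and \eqref{final} gives
\[
L_0(A,\delta D)\ge(1-4\beta)\bigl(\sqrt\delta\,w'-O(\delta)\bigr).
\]
Let $\delta\to0$, and then let the perturbation vanish. \done

\proofof{Theorem~\ref{need}}
Call the alternatives $a$ and $b$. Let $k=\lceil2/\delta\rceil$, $m=8k$, and $\eta=1/4$. Fix the types of the fans of $b$ so that $k_b=k$. Each type-1 fan lowers the surplus of her alternative by $\delta-\eta/m\ge\delta/2$. Thus $S(a,x)-S(b,x)$ is at least $1$ when $k_a=0$, and at most $-1$ when $k_a=2k$.

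With open access, incentive compatibility makes $p(a,x)$ non-decreasing in the type of each fan of $a$. Let $p_0$ be its value at $k_a=0$. The loss is at least $1-p_0$ there, and at least $p_0$ when $k_a=2k$. One of these is at least $1/2$.

Now suppose a deterministic EPIC mechanism has loss below $1/2$ everywhere. It chooses $a$ when $k_a=0$. Whenever it chooses $a$ and $k_a\le2k$, some type-0 fan of $a$ has access, since otherwise the loss is at least $(3/4)^2$. If we switch her type to 1, she keeps access, so $a$ is still chosen. After $2k$ switches the loss is at least 1, a contradiction. \done

\proofof{Corollary~\ref{profit}}
The usual summation of the downward incentive constraints bounds the expected profit of any Bayesian incentive compatible, interim individually rational mechanism by
\begin{equation}\label{virtual}
\E\Bigl[\sum_iy_i(x)\cdot M\!R_i(x)-p(x)\cdot C(x)\Bigr].
\end{equation}
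This is at most $\E\max_aS^+(a,x)$.

Consider the auxiliary environment with values $\max\{M\!R_i,0\}\le v_i$. All its agents are $D$-small. The proofs of Theorems~\ref{general} and~\ref{sharp} give $p$ and $y$ with the stated loss, in which $y_i$ does not depend on $x_i$. Replace $y_i(a,x)$ by $y_i(a,x)\one\{M\!R_i(a,x)>0\}$. Then \eqref{virtual} is within the stated loss of $\E\max_aS^+(a,x)$, and each $y_i(a,x)$ is non-decreasing in $x_i$. Since $\overline\Delta_iv_i\ge0$, the payments
\[
t_i(x)=y_i(x)\cdot v_i(x)-\sum_{x_i'<x_i}y_i(x_i',x_{-i})\cdot\overline\Delta_iv_i(x_i',x_{-i})
\]
make the mechanism EPIC and individually rational, with expected profit equal to \eqref{virtual}. \done

\proofof{Theorem~\ref{auction}}
\emph{The mechanism.} Let $A$ be the set of bidders, at mutual distance $\delta$. The $G_i$ are independent with variance $\delta$, so the width is $w$. Let $z_j(x)=\log v_j(x)$. Bidder $i$ wins at $x$ if she is a maximizer of $z(x_i',x_{-i})+\xi$ for every $x_i'$ with $v_i(x_i',x_{-i})\ge v_i(x)$. Almost surely at most one bidder wins. For fixed $x_{-i}$, her winning probability is a non-decreasing function of her value, so the payments in the proof of Theorem~\ref{sharp} make the rule EPIC.

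If the choice at $z=z(x)$ is stable, then $\delta$-single crossing implies that $a^*$ wins. The fraction of $\max_iv_i(x)$ obtained is therefore at least
\[
\E\bigl[e^{z_{a^*}-\max z}\one\{\text{stable}\}\bigr]\ \ge\ 1-\E[\max z-z_{a^*}]-\Pr[\text{not stable}].
\]
Lemma~\ref{margin} gives the lower bound on $\rho_N(\delta)$.

\emph{The hard instance.} Fix $0<d<\delta$ and integers $k,m\ge2$. Bidder $i$'s type is $(\alpha_i,\sigma_i)$, and all components are independent. The variable $\sigma_i$ is uniform on $\Z/m\Z$. The variable $\alpha_i$ lies in $(d/k)\Z$ and has probabilities $f(\alpha)\propto e^{-(\alpha+d/2)^2/(2d)}$. These satisfy
\begin{equation}\label{shift}
e^{\alpha}f(\alpha)=f(\alpha-d).
\end{equation}
Let $\mathcal H=\{\sigma:\sum_j\sigma_j=0\}$ and $v_i=\exp(\alpha_i+\delta\one\{\sigma\in\mathcal H\})$. Each value is the product of a private taste and a common quality, and $\delta$-single crossing holds.

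Let $y_i$ be bidder $i$'s winning probability in an EPIC mechanism. For $\sigma\notin\mathcal H$, let $\sigma^i$ be the element of $\mathcal H$ that differs from $\sigma$ only in coordinate $i$. Bidder $i$'s value is strictly higher at $(\alpha-de_i,\sigma^i)$ than at $(\alpha,\sigma)$, and the two profiles differ only in her type. Hence $y_i(\alpha,\sigma)\le y_i(\alpha-de_i,\sigma^i)$. Given $\sigma\notin\mathcal H$, the vector $\sigma^i$ is uniform on $\mathcal H$. By \eqref{shift},
\[
\sum_i\E[v_iy_i\mid\sigma\notin\mathcal H]\ \le\ \sum_i\E[y_i\mid\sigma\in\mathcal H]\ \le\ 1 .
\]
The first-best surplus given $\sigma\notin\mathcal H$ has expectation $\E\max_ie^{\alpha_i}\ge e^{\E\max_i\alpha_i}$. The last expression tends to $e^{\sqrt d\,\mu_N-d/2}$ as $k\to\infty$. The event $\sigma\in\mathcal H$ has probability $1/m$, and its contribution vanishes as $m\to\infty$. Letting $d\to\delta$ proves the upper bound.

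\emph{The threshold.} We have $\mu_N\asymp\sqrt{\log N}$, and $\delta\le\pi w^2$ by \eqref{diam}. If $w\to0$, the two bounds give $1-\rho_N(\delta)=(1+o(1))w$. Suppose instead that $w\ge\omega$ along a subsequence, for some $\omega\in(0,1/4]$. Since $\rho_N$ is non-increasing, we may lower $\delta$ until $w=\omega$. This gives $\rho_N(\delta)\le e^{-\omega+\pi\omega^2/2}\le e^{-\omega/2}$ along the subsequence. \done

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Augias, V. (2026). Ironing without concavity. arXiv:2612.15823.
\item Bedard, N.~C., J.~K. Goeree, and N. Sun (2023). Multivariate majorization in principal--agents models. arXiv:2308.13804.
\item Bikhchandani, S. (2006). Ex post implementation in environments with private goods. \emph{Theoretical Economics} 1.
\item Cesa-Bianchi, N., and G. Lugosi (1999). On prediction of individual sequences. \emph{Annals of Statistics} 27.
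\item Chatterjee, S. (2005). An error bound in the Sudakov--Fernique inequality. arXiv:math/0510424.
\item Cohen, A., M. Feldman, D. Mohan, and I. Talgam-Cohen (2023). Interdependent public projects. \emph{Proc. SODA}.
\item Dasgupta, P., and E. Maskin (2000). Efficient auctions. \emph{Quarterly Journal of Economics} 115.
\item Eden, A., M. Feldman, A. Fiat, and K. Goldner (2018). Interdependent values without single-crossing. \emph{Proc. EC}.
\item Eden, A., M. Feldman, A. Fiat, K. Goldner, and A.~R. Karlin (2019). Combinatorial auctions with interdependent valuations: SOS to the rescue. \emph{Proc. EC}.
\item Eden, A., K. Goldner, and S. Zheng (2022). Private interdependent valuations. \emph{Proc. SODA}.
\item Feldman, M. (2026). When your signal matters to a rival: Truthful auctions with interdependent values. arXiv:2612.01633.
\item Goldberg, A.~V., and J.~D. Hartline (2003). Competitiveness via consensus. \emph{Proc. SODA}.
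\item Huang, Z., and S. Kannan (2012). The exponential mechanism for social welfare: Private, truthful, and nearly optimal. \emph{Proc. FOCS}.
\item Jehiel, P., M. Meyer-ter-Vehn, B. Moldovanu, and W.~R. Zame (2006). The limits of ex post implementation. \emph{Econometrica} 74.
\item Jehiel, P., and B. Moldovanu (2001). Efficient design with interdependent valuations. \emph{Econometrica} 69.
\item Kabluchko, Z., M. Schlather, and L. de Haan (2009). Stationary max-stable fields associated to negative definite functions. \emph{Annals of Probability} 37.
\item Loiseau, P., S. Mauras, and M. Xu (2026). Complexity of auctions with interdependence. arXiv:2603.18668.
\item McFadden, D. (1978). Modelling the choice of residential location. In \emph{Spatial Interaction Theory and Planning Models}. North-Holland.
\item McLean, R.~P., and A. Postlewaite (2015). Implementation with interdependent valuations. \emph{Theoretical Economics} 10.
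\item McSherry, F., and K. Talwar (2007). Mechanism design via differential privacy. \emph{Proc. FOCS}.
\item Mendel, M., and A. Naor (2013). Ultrametric subsets with large Hausdorff dimension. \emph{Inventiones Mathematicae} 192.
\item Mussa, M., and S. Rosen (1978). Monopoly and product quality. \emph{Journal of Economic Theory} 18.
\item Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.
\item Nissim, K., R. Smorodinsky, and M. Tennenholtz (2012). Approximately optimal mechanism design via differential privacy. \emph{Proc. ITCS}.
\item Talagrand, M. (1987). Regularity of Gaussian processes. \emph{Acta Mathematica} 159.
\item Talagrand, M. (2005). \emph{The Generic Chaining}. Springer.
\item Toikka, J. (2011). Ironing without control. \emph{Journal of Economic Theory} 146.
\end{list}

\end{document}
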